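\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=0.94in]{geometry}
\numberwithin{equation}{section}
\newcommand{\F}{\mathrm F}
\newcommand{\Fp}{\mathrm F^*}
\newcommand{\C}{\mathrm C}
\newcommand{\Op}{\mathrm O}
\newcommand{\FF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Subgroups of linear groups with components]{Nilpotent quotients and orbit sizes for subgroups of linear groups with components}
\author{Claude}
\date{Autonomous unpublished manuscript}

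\begin{document}
\begin{abstract}
Yang proved that if $G$ is a finite completely reducible linear group with $\F(G)=\Fp(G)$, then every subgroup $U$ has an orbit of size at least $|U/U'|$. We prove this inequality for groups with components, apart from explicit exceptions, and we replace $U/U'$ by a larger nilpotent quotient. In odd characteristic $p$ the excluded components are the classical groups of Lie rank at least two and the groups $G_2$, $F_4$, $E_6$, $E_7$, all in characteristic $p$, and each of them must be excluded. In particular, we determine exactly which components can prevent a Sylow $p$-subgroup from having a regular orbit in odd characteristic $p$.
\end{abstract}
\maketitle

\section{Introduction}
If a finite group $H$ acts on a finite set $\Omega$, we denote by $m_H(\Omega)$ the size of a largest $H$-orbit. A finite $H$-module of mixed characteristic is a direct sum $V=\bigoplus_pV_p$ of finite $\FF_pH$-modules $V_p$.

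Keller and Yang showed that $|G/G'|\leq m_G(V)$ for every faithful completely reducible $G$-module $V$, first for solvable $G$ \cite{KY16} and then in general \cite{KY20}. Keller \cite{Keller} has sharpened this for groups of odd order, and class two quotients of solvable linear groups are bounded in terms of $|V|$ in \cite{KYc}. The conjectured extension to subgroups of $G$ is false in general; see \cite[Section~1]{Yang26} for the history. The closest earlier result is the theorem of Yang \cite[Theorem~1.1]{Yang26} that
\begin{equation}\label{eq:ab}
 |U/U'|\leq m_U(V)\qquad\text{for all }U\leq G
\end{equation}
if $V$ is faithful and completely reducible and $\F(G)=\Fp(G)$, that is, if $G$ has no components.

We show that most components are harmless. For an odd prime $p$, let $\cE_p$ consist of the simple groups
\begin{gather*}
 L_n(q)\ (n\geq3),\quad U_n(q)\ (n\geq4),\quad \PSp_{2m}(q)\ (m\geq2),\quad \mathrm P\Omega^\epsilon_n(q)\ (n\geq7),\\
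 G_2(q),\quad F_4(q),\quad E_6(q),\quad E_7(q),
\end{gather*}
where $q$ is a power of $p$. Let $\cE_2$ consist of the simple groups of Lie type in characteristic $2$ (including $G_2(2)'$ and ${}^2F_4(2)'$), the alternating groups, the sporadic groups, and the twelve groups
\begin{equation}\label{eq:twelve}
\begin{gathered}
 L_2(25),\quad L_3(3),\quad L_4(3),\quad U_4(3),\quad \Omega_7(3),\quad G_2(3),\\
 \PSp_4(q)\ (q=5,7,9),\qquad \PSp_{2m}(3)\ (m=3,4,5).
\end{gathered}
\end{equation}
We say that a quasisimple group $L$ is \emph{of type $\cE_p$} if $L/Z(L)\in\cE_p$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and let $V=\bigoplus_pV_p$ be a finite faithful $G$-module, possibly of mixed characteristic. Assume, for every prime $p$, that $\Op_p(G)$ and all components of $G$ of type $\cE_p$ act trivially on $V_p$. Then $|U/U'|\leq m_U(V)$ for every $U\leq G$.

More generally, let $U/K$ be a nilpotent quotient of $U\leq G$ with an abelian Sylow $2$-subgroup. If $|V|$ is even, assume also that for every Mersenne prime $r$ the Sylow $r$-subgroup of $U/K$ has class less than $r$. Then
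\[
 |U/K|\leq m_U(V).
\]
\end{theorem}

The condition on $\Op_p(G)$ holds if $V$ is completely reducible, and also if $V=V_p$ and $\Op_p(G)=1$. So Theorem~\ref{thm:main} contains both conjectures proved in \cite{Yang26}. The restrictions on the class cannot be relaxed (Remark~\ref{rem:class}). In odd characteristic the restriction on the components cannot be relaxed either.

\begin{theorem}\label{thm:odd}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(a)] If $\Op_p(G)=1$ and $G$ has no component of type $\cE_p$, then a Sylow $p$-subgroup of $G$ has a regular orbit on every finite faithful $\FF_pG$-module.
\item[(b)] Every group in $\cE_p$ has a quasisimple cover with a faithful irreducible module in characteristic $p$ on which a Sylow $p$-subgroup has no regular orbit.
\end{enumerate}
\end{theorem}

Regular orbit theorems of this kind were known for solvable groups \cite{Esp,Carlip,Yang11} and for groups without components \cite[Section~5]{Yang26}. In characteristic $2$ our answer is less complete. There \eqref{eq:ab} does fail for the classical groups of Lie rank at least two, for the symmetric groups of even degree at least six, and for $M_{24}$ (Remark~\ref{rem:two}), but we do not claim that every member of $\cE_2$ has to be excluded. Nor do we decide whether \eqref{eq:ab} alone survives for components $G_2$, $F_4$, $E_6$, $E_7$ in defining characteristic.

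Sections~2--4 and~6 reduce Theorem~\ref{thm:main} to the following statement about a single component, which is proved in Section~5.

\begin{theorem}\label{thm:qs}
Let $W$ be a finite vector space over a field $\FF$ of characteristic $p$, let $L\leq\GL(W)$ be quasisimple, absolutely irreducible and not of type $\cE_p$, and let $P\leq \GL(W)$ be a $p$-group normalizing $L$. If $p$ is odd, then $P$ has a regular orbit on $W$. If $p=2$, then $|P/P'|\leq m_P(W)$.
\end{theorem}

Only Theorem~\ref{thm:qs} depends on the classification of finite simple groups. When $\F(G)=\Fp(G)$ it is not needed, and we obtain a proof of Yang's theorem which avoids the machine computation in \cite{Yang26}. The use of minimal counterexamples of small class comes from \cite{KY16,Yang26}, and the method of counting fixed vectors in Section~5 is that of Hall, Liebeck and Seitz \cite{HLS}.

\section{Minimal counterexamples}
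Put $k_2=2$, and put $k_r=\infty$ for odd primes $r$ that are not Mersenne. For Mersenne primes we fix one of two conventions: either $k_r=r$ for all of them, or $k_r=\infty$ for all of them and modules of characteristic $2$ are not considered. For a nilpotent group $H$ with Sylow subgroups $H_r$, set
\[
 H^\circ=\prod_r\gamma_{k_r}(H_r),
\]
where $\gamma_k$ denotes the $k$th term of the lower central series and $\gamma_\infty(H_r)=1$. We call $H$ \emph{good} on a nonempty $H$-set $\Omega$ if
\[
 m_H(\Omega)\geq|H:H^\circ\C_H(\Omega)|.
\]
This depends only on the permutation group induced by $H$. For a faithful action it means that some point stabilizer has order at most $|H^\circ|$. If $\Omega$ is a nonzero module, the point may be taken nonzero.

\begin{lemma}\label{lem:product}
If all subgroups of $H$ are good on $\Omega_1$ and on $\Omega_2$, then all subgroups of $H$ are good on $\Omega_1\times\Omega_2$.
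\end{lemma}
\begin{proof}
It suffices to treat $H$. Put $K=\C_H(\Omega_1)$ and $D=\C_K(\Omega_2)$. Take $\omega_1\in\Omega_1$ in a largest $H$-orbit and $\omega_2\in\Omega_2$ in a largest $K$-orbit. The orbit of $(\omega_1,\omega_2)$ has size at least $|H:H^\circ K|\,|K:K^\circ D|\geq|H:H^\circ D|$.
\end{proof}

An $r$-group $P$ acting faithfully on $\Omega$ is \emph{critical} if it is not good but all its proper subgroups are. In that case
\begin{equation}\label{eq:crit}
 |\C_P(\omega)|>|P^\circ|\qquad\text{for all }\omega\in\Omega,
\end{equation}
whereas each $H<P$ has a point stabilizer of order at most $|H^\circ|\leq|P^\circ|$. The next lemma is due to Thompson \cite{Thompson} for $k=2$ and to Gonz\'alez-S\'anchez and Klopsch \cite{GK} in general. We include the short proof.

\begin{lemma}\label{lem:central}
If $P$ is critical and $k=k_r$ is finite, then $\gamma_k(T)=\gamma_k(P)\leq Z(P)$ for every maximal subgroup $T$ of $P$.
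\end{lemma}
\begin{proof}
Put $\Gamma=\gamma_k(P)$. We use only the inequality
\[
 |H:\gamma_k(H)|\leq m_H(\Omega)\leq m_P(\Omega)<|P:\Gamma|\qquad(H<P)
\]
between the outer terms. It gives $\gamma_k(T)=\Gamma$, and it passes to quotients by normal subgroups contained in $\Gamma$. So if $\Gamma$ is not central, we may assume that $|[\Gamma,P]|=r$. Let $H=\C_P(\Gamma)<P$. Commutation is a nondegenerate pairing of $P/H$ with $\Gamma/(\Gamma\cap Z(P))$, so these groups have the same order. The three subgroups lemma gives $[\gamma_k(H),P]\leq[P,H,\dots,H]\leq[\Gamma,H]=1$, with $k$ copies of $H$. Hence $\gamma_k(H)\leq\Gamma\cap Z(P)$ and $|H:\gamma_k(H)|\geq|P:\Gamma|$, a contradiction.
\end{proof}

The following is an abstract form of the case $r=2$ in the proof of \cite[Proposition~3.4]{Yang26}. We shall apply it to tensor products as well as to direct sums.

\begin{lemma}\label{lem:two}
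Let $P$ be a $2$-group and $T$ a subgroup of index $2$ with $T'=P'\leq Z(P)$. Suppose that $P$ acts on a disjoint union $\Omega_1\cup\Omega_2$, that the elements of $P\setminus T$ interchange the two parts, and that the induced action on $\Omega_1\times\Omega_2$ is faithful. If $T$ fixes a point of each $\Omega_i$ and all subgroups of $T$ are good on each $\Omega_i$, then $P$ is good on $\Omega_1\times\Omega_2$.
\end{lemma}
\begin{proof}
We may assume that $T\neq1$. Let $K_i=\C_T(\Omega_i)$ and $x\in P\setminus T$, so that $K_1^x=K_2$ and $K_1\cap K_2=1$. Choose $\omega_1\in\Omega_1$ such that $C=\C_T(\omega_1)$ has order at most $|T'K_1|$. If $K_1=1$, then $\omega_1$ is not fixed by $T$. For a $T$-fixed point $\omega_2\in\Omega_2$, the stabilizer of $(\omega_1,\omega_2)$ in $P$ is then $C$, and we are done.

Let $K_1\neq1$. For $k\in K_1$ the element $k^{-1}k^x\in K_1\times K_2$ is central, so $k\in Z(T)$. Thus $K_1$ is abelian and has a regular point $\omega_2\in\Omega_2$. Then $|\C_C(\omega_2)|\leq|C:K_1|\leq|T'|$. So we are done unless an element of $P\setminus T$ interchanges $\omega_1$ and $\omega_2$. In that case $\omega_1$ is regular for $K_2$. Hence $C$ is faithful on $\Omega_2$, and $|\C_C(\omega)|\leq|C'|$ for some $\omega\in\Omega_2$. Moreover, for $1\neq k\in K_1$ the element $k^{-1}k^x\in T'$ moves $\omega_1$, so $C'<T'$. The stabilizer of $(\omega_1,\omega)$ in $P$ therefore has order at most $2|C'|\leq|P'|$.
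\end{proof}

\begin{lemma}\label{lem:scalar}
Let an $r$-group $P$ act $\FF$-linearly on $V=V_1\oplus\dots\oplus V_r$, permuting the summands transitively with kernel $T$. If $|\FF^*|$ is not a power of $r$, then for every nonzero $v\in V$ there is $v'\in V$ with $\C_P(v')=\C_T(v)$. In particular, $P$ is not critical on $V$.
\end{lemma}
\begin{proof}
Write $v=\sum v_i$, say with $v_1\neq0$, and let $1\neq\lambda\in\FF^*$ have order prime to $r$. The vectors $v_1$ and $\lambda v_1$ are not $P$-conjugate, so one of them is not conjugate to $v_2$. Use that one as the first component of $v'$, and keep the other components. Then no element of $P\setminus T$ fixes $v'$. The last assertion follows from \eqref{eq:crit}.
\end{proof}

\section{The coprime case}

\begin{proposition}\label{prop:coprime}
A nilpotent $p'$-group $R$ is good on every finite $\FF_pR$-module $V$.
\end{proposition}
\begin{proof}
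Take a counterexample with $|R||V|$ minimal. Then $V$ is faithful, and it is irreducible by Maschke's theorem and Lemma~\ref{lem:product}. Suppose that $R=R_1\times R_2$ with nontrivial factors of coprime orders. Then $V\cong Y_1\otimes Y_2$ over $\End_{R_1}(Y_1)$, where $Y_1$ is an irreducible $R_1$-submodule and $Y_2=\operatorname{Hom}_{R_1}(Y_1,V)$. A nonzero tensor $y_1\otimes y_2$ has stabilizer $\C_{R_1}(y_1)\times\C_{R_2}(y_2)$, so $R$ is good by minimality. Hence $R$ is a critical $r$-group, and $Z(R)$ is cyclic.

Suppose that every abelian normal subgroup of $R$ is cyclic. Then $R$ is cyclic, or is a nonabelian $2$-group with a cyclic subgroup of index $2$ \cite[Theorem~5.4.10]{Gor}. That cyclic group acts semiregularly on the nonzero vectors, contrary to \eqref{eq:crit}. Thus $R$ has a normal subgroup $C_r\times C_r$. Its centralizer $T$ has index $r$, and $V=V_1\oplus\dots\oplus V_r$ with irreducible $T$-modules $V_i$ permuted cyclically by $R$. Lemmas~\ref{lem:central} and~\ref{lem:two} show that $r$ is odd.

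By Lemma~\ref{lem:scalar}, the field $\FF=\End_R(V)$ has order $r^b+1$ for some $b\geq1$. This forces $p=2$ and $b=1$ \cite[Proposition~3.1]{MW}. So $r$ is Mersenne, $k_r=r$, and $\Gamma=\gamma_r(R)=\gamma_r(T)$ is central. Let $K=\C_T(V_2\oplus\dots\oplus V_r)$, and choose a nonzero vector $u=u_2+\dots+u_r$ with $|\C_T(u)|\leq|\Gamma||K|$. Since $u$ has no component in $V_1$, we have $\C_R(u)\leq T$. Hence $K\neq1$ by \eqref{eq:crit}.

Let $x\in R\setminus T$. The $r$ conjugates of $K$ generate their direct product. For $k\in K$, the commutator $[k,x,\dots,x]\in\Gamma$ with $r-1$ copies of $x$ has $k^{x^{r-1}}$ as its component in $K^{x^{r-1}}$. It follows that $\Gamma\neq1$ and $K\leq Z(T)$. Thus every nonzero $w\in V_1$ is regular for $K$, and $|\C_T(w+u)|\leq|\Gamma|$. By \eqref{eq:crit}, every such $w$ is $R$-conjugate to $u_2$. So $T$ is transitive on $V_1\setminus\{0\}$, and as before $|V_1|=r+1=|\FF|$. Then the $V_i$ are lines and $T$ is abelian, contrary to $\gamma_r(T)\neq1$.
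\end{proof}

\section{The reduction to one component}
We begin with three lemmas. The first takes the place of the argument of Carlip \cite{Carlip} used in \cite[Section~5]{Yang26}. It allows components, and it does not assume complete reducibility.

\begin{lemma}\label{lem:section}
Let $N\lhd X$ with $N=\Fp(N)$ and $\Op_p(N)=1$, and let $V$ be a finite $\FF_pX$-module on which $N$ is faithful. Then $N$ is faithful on some completely reducible $X$-section of $V$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ consist of the nontrivial $X$-invariant subgroups of $\F(N)$ and the products of the $X$-orbits of components of $N$. Then $N$ is faithful on an $X$-section if and only if every member of $\mathcal N$ acts nontrivially on it. We may assume that no proper section of $V$ has this property.

If $V$ is not completely reducible, it has an irreducible submodule $S$ that lies in every maximal submodule. Some $A\in\mathcal N$ centralizes $V/S$, so $[V,A]=S$. If $A\leq\F(N)$, then $V=S\oplus\C_V(A)$, which is impossible. So $A$ is perfect, and hence $[S,A]\neq0$.

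Let $M$ be any maximal submodule. Some $B\in\mathcal N$ centralizes $M$. As $S\leq M$, we have $B\neq A$ and $[V,A,B]=0$. The first of these gives $[A,B]=1$, so $[V,B]\leq\C_V(A)$ by the three subgroups lemma. Also $[V,B]\not\leq M$, because $B$ acts nontrivially and has no nontrivial $p$-quotient. Thus the submodule $\C_V(A)$ lies in no maximal submodule, and $A$ centralizes $V$, a contradiction.
\end{proof}

For a $p$-group $P\leq\GL(W)$, where $W$ is a finite $\FF$-space, write $\nu(P)$ for the number of subgroups of order $p$. For $x\in P$ let $c(x)$ be the codimension of $\C_W(x)$, and let $c$ be the least value of $c(x)$ on elements of order $p$.

\begin{lemma}\label{lem:count}
If $\nu(P)\leq|\FF|^c$, then $P$ has a regular orbit on $W$. In particular, this holds if $P$ is cyclic or $|P|\leq|\FF|^c$.
\end{lemma}
\begin{proof}
The $\nu(P)$ fixed spaces are proper, have index at least $\nu(P)$ and all contain $0$. So they do not cover $W$.
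\end{proof}

\begin{lemma}\label{lem:extra}
Let $W$ have odd characteristic $p$, and let $Q\leq\GL(W)$ be an $s$-group, $s\neq p$, with $|Q'|=s$ and $Q/Z(Q)$ elementary abelian. Suppose that $x\in\GL(W)$ has order $p$, normalizes $Q$, centralizes $Q'$ and acts nontrivially on $Q/Z(Q)$. Then $c(x)\geq\frac12\dim[W,Q']$.
\end{lemma}
\begin{proof}
Commutation defines an $x$-invariant symplectic form $\beta$ on $Q/Z(Q)$, and $Y=[Q/Z(Q),x]$ is nonzero and nondegenerate. If $\beta(y,y^x)=0$ for all $y\in Y$, then polarization gives $x=x^{-1}$ on $Y$, which is absurd. So there is $g\in Q$ such that $h=[g,x]$ does not commute with $h^x$. Then $Q'\leq\langle x,x^g\rangle$, and $\C_W(x)\cap\C_W(x^g)\leq\C_W(Q')$.
\end{proof}

\begin{proposition}\label{prop:p}
Let $V$ be a finite $\FF_p$-space and $N\leq\GL(V)$. Assume that $N=\Fp(N)$, that $\Op_p(N)=1$, and that $N$ has no component of type $\cE_p$. If $P\leq\GL(V)$ is a $p$-group normalizing $N$ with $\C_P(N)=1$, then $P$ is good on $V$.
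\end{proposition}
\begin{proof}
Take a counterexample with $|N||P||V|$ minimal, and put $X=PN$. Then $P$ is critical. The hypotheses are inherited by the images $\overline N$, $\overline P$ on any completely reducible $\FF_pX$-module, since $\Op_p(\overline N)$ and $\C_{\overline P}(\overline N)$ are normal $p$-subgroups of $\overline X$.

\emph{Step 1: $V$ is irreducible for $N$.} The kernel of $P$ on the section given by Lemma~\ref{lem:section} centralizes $N$, so it is trivial. Orbit sizes do not increase on passing to a section. Hence $V$ is completely reducible for $X$ by minimality, and it is irreducible by Lemma~\ref{lem:product}.

Suppose that $V_N$ is not homogeneous. As $X/N$ is a $p$-group, there are a normal subgroup $TN$ of index $p$ in $X$, with $|P:T|=p$, and a decomposition $V=V_1\oplus\dots\oplus V_p$ into $TN$-modules permuted cyclically by $P$. For odd $p$ this contradicts Lemma~\ref{lem:scalar}. For $p=2$, all subgroups of $T$ are good on each $V_i$ by minimality, and Lemmas~\ref{lem:central} and~\ref{lem:two} give a contradiction. So $V_N$ is homogeneous. The number of its irreducible submodules is then congruent to $1$ modulo $p$. Hence $P$ stabilizes one of them, which must be $V$.

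\emph{Step 2: $P$ is linear over the field $\FF=\End_N(V)$.} Let $T=\C_P(\FF)$ and $0\neq v\in V$. The stabilizer in $P$ of the line $\FF v$ is a $p$-group, so it fixes a nonzero vector $v_0\in\FF v$. If $\lambda$ generates $\FF^*$, then an element of $P$ fixing $\lambda v_0$ fixes both $v_0$ and $\lambda$. Thus $\C_P(\lambda v_0)=\C_T(v)$, and \eqref{eq:crit} gives $T=P$.

From now on we work over $\FF$. Note that a linear $p$-element stabilizes a line only if it fixes the line pointwise. Let $N_1,\dots,N_t$ be the components of $N$ together with the nonabelian Sylow subgroups of $\F(N)$. They commute with one another, and they generate $N$ modulo scalars. Hence $V$ is a tensor product of absolutely irreducible $N_i$-modules, and $P$ permutes the factors; see \cite[Sections~4.4 and~4.7]{KL}. A $p$-group that preserves a tensor factor acts projectively on it. This action lifts uniquely to a linear action as a $p$-group, because $p\nmid|\FF^*|$. Since $P\neq1$, we have $t\geq1$.

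\emph{Step 3: $t=1$.} If $P$ is intransitive on the $N_i$, we obtain a proper $P$-invariant decomposition $V=W_1\otimes W_2$. By minimality, applied with the corresponding products of the $N_i$, all subgroups of $P$ are good on each $W_j$. They are therefore good on the set $\Omega_j$ of lines of $W_j$. By Lemma~\ref{lem:product}, $P$ is good on $\Omega_1\times\Omega_2$, and hence on the pure tensors, a contradiction.

Suppose that $P$ is transitive and $t>1$. Grouping the factors by the orbits of a suitable subgroup $T$ of index $p$, we obtain $V=W_1\otimes\dots\otimes W_p$, where $T$ acts on each $W_j$ and $P/T$ permutes them cyclically. Again all subgroups of $T$ are good on the sets $\Omega_j$ of lines. If $p=2$, then Lemmas~\ref{lem:central} and~\ref{lem:two} show that $P$ is good on the pure tensors.

Let $p$ be odd. By Lemma~\ref{lem:product} there are nonzero $a_j\in W_j$ with $|\bigcap_j\C_T(a_j)|\leq|T^\circ|$. As $T\neq1$ by \eqref{eq:crit}, it acts nontrivially on every $W_j$, and we may assume that no $a_j$ is fixed by $T$. Choose nonzero $T$-fixed vectors $f_j\in W_j$, and put
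\[
 v=(a_1\otimes a_2+f_1\otimes f_2)\otimes a_3\otimes\dots\otimes a_p.
\]
The tensor $v$ splits off a factor in position $j$ exactly when $j\geq3$. This set of positions is not invariant under a $p$-cycle, so $\C_P(v)\leq T$. An element of $T$ fixing $v$ fixes $a_3,\dots,a_p$ and $a_1\otimes a_2+f_1\otimes f_2$. It therefore fixes $a_1\otimes a_2$, and hence $a_1$ and $a_2$. This contradicts \eqref{eq:crit}.

\emph{Step 4: the final contradiction.} By minimality $N=N_1$, and by Theorem~\ref{thm:qs} it is not quasisimple. So $N$ is a nonabelian $s$-group with $s\neq p$. The group $P$ acts faithfully on a Thompson critical subgroup of $N$ \cite[Theorem~5.3.11]{Gor}, so minimality shows that $N/Z(N)$ is elementary abelian. Since $Z(N)$ consists of scalars, we have $|N'|=s$, $|N:Z(N)|=s^{2m}$, $\dim V=s^m$ and $|\FF|\geq s+1$. Moreover, $P$ embeds in $\Sp_{2m}(s)$, whence
\[
 |P|\leq(s+1)^m\,(2^mm!)_p.
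\]

If $p$ is odd, then $c\geq s^m/2$ by Lemma~\ref{lem:extra}. Also $|P|\leq|\FF|^{m+\lfloor(m-1)/2\rfloor}$, and this exponent is at most $2^{m-1}\leq c$. So $P$ has a regular orbit.

Let $p=2$, and let $x\in P$ be an involution. Some $h=[g,x]$ with $g\in N$ is not central in $N$. It is conjugate to $hz$ for all $z\in N'$, so $\dim\C_V(h)\leq s^{m-1}$. As $h$ is a product of two conjugates of $x$, we obtain $c\geq s^{m-1}(s-1)/2$. If $m=1$, then $\nu(P)=1$. If $(s,m)=(3,2)$, then $P\leq Q_8\wr C_2$ and $\nu(P)\leq11<4^3\leq|\FF|^c$. In all other cases $c\geq2m$ and $|P|\leq(s+1)^m2^{2m-1}<|\FF|^{2m}$. Thus $P$ again has a regular orbit, contrary to \eqref{eq:crit}.
\end{proof}

\begin{remark}
Step~1 obtains a subgroup of prime index from $N$ alone, and not from an arbitrary inhomogeneous normal subgroup as in \cite[Section~3]{Yang26}. The latter requires more than nilpotency of $G/\F(G)$. Indeed, let $G=3^{1+2}\rtimes C_2$, where the involution inverts $3^{1+2}$ modulo its center. The action on $\FF_4^3$ is not quasi-primitive, yet the only normal subgroup of prime index is irreducible. Our proof does not rely on the results of \cite{Yang26}.
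\end{remark}

\section{The quasisimple case}
In this section we prove Theorem~\ref{thm:qs}. Put $S=L/Z(L)$, $d=\dim W$ and $p^a=|\Aut S|_p$. The center of $L$ is a cyclic $p'$-group of scalars, and $P$ embeds in $\Aut S$. For odd $p$ we may assume that $P$ is a Sylow subgroup of the normalizer of $L$ in $\GL(W)$. Facts about individual groups are taken from \cite{Atlas}, and small degrees from \cite{HM,Jansen}.

Let $\alpha(x)$ be the least number of $S$-conjugates of $x$ that generate $\langle S,x\rangle$, and let $\alpha$ be its maximum over the automorphisms of order $p$. The corresponding conjugates in $\GL(W)$ generate a group containing $L$, so $c(x)\geq d/\alpha(x)$. By Lemma~\ref{lem:count}, $P$ has a regular orbit if it is cyclic or if $c\geq a$. In particular, it has one if
\begin{equation}\label{eq:test}
 \lceil d/\alpha\rceil\geq a.
\end{equation}

We use the following bounds of Guralnick and Saxl \cite[Sections~3--5]{GS}. Let $S$ be classical with natural module of dimension $n$. For odd $p$ we have $\alpha\leq\max(n,3)$. If $p=2$ and $S\notin\cE_2$, then $\alpha\leq4$, $6$ or $n$ according as $n\leq3$, $n=4$ or $n\geq5$. If $S$ is exceptional of untwisted rank $\ell$, then $\alpha\leq\ell+3$ for odd $p$, and $\alpha\leq\ell+4$ for $p=2$.

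\begin{lemma}\label{lem:cross}
Suppose that $S$ is of Lie type over $\FF_q$, where $q=s^f$ and $s\neq p$, and that $S$ is not alternating. Then Theorem~\ref{thm:qs} holds, except possibly when $p=3$ and $S$ is one of
\begin{equation}\label{eq:left}
 U_5(2),\quad U_6(2),\quad U_7(2),\quad \Sp_6(2),\quad \Omega_8^+(2),\quad {}^3D_4(2).
\end{equation}
\end{lemma}
\begin{proof}
We use the Landazuri--Seitz bounds \cite[Table~5.3.A]{KL}. Apart from the finitely many exceptions recorded there, the bounds for the classical groups give
\[
\begin{array}{ll|ll}
 S & d\geq & S & d\geq\\ \hline
 L_2(q) & (q-1)/2 & \PSp_{2m}(q),\ q\text{ odd} & (q^m-1)/2\\
 L_n(q),\ n\geq3 & q^{n-1}-1 & \Sp_{2m}(q),\ q\text{ even} & q^{m-1}(q^{m-1}-1)(q-1)/2\\
 U_n(q) & (q^n-q)/(q+1) & \Omega_{2m+1}(q) & q^{m-1}(q^{m-1}-1)\\
 & & \mathrm P\Omega^\pm_{2m}(q) & (q^{m-1}+1)(q^{m-2}-1).
\end{array}
\]
A Sylow $p$-subgroup of the inner-diagonal group normalizes a maximal torus \cite[Section~4.10]{GLS}. So if $\ell$ and $\mathcal W$ are the rank and the Weyl group of the algebraic group, then
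\begin{equation}\label{eq:a}
 p^a\leq(q+1)^\ell\,(6f|\mathcal W|)_p.
\end{equation}
The bound for $d$ grows exponentially in $\ell\log q$, whereas the bound for $a$ grows linearly. For small groups we use the exact order in place of \eqref{eq:a}. The close cases in which \eqref{eq:test} then holds are displayed below, with a lower bound for $d$ and upper bounds for $\alpha$ and $a$.
\[
\begin{array}{c|ccccccc}
 p\text{ odd} & L_5(2)&L_6(2)&\PSp_4(5)&\Omega_8^-(2)&G_2(4)&F_4(2)&{}^2F_4(2)'\\ \hline
 d,\alpha,a&15,5,2&31,6,4&12,4,2&27,8,4&12,5,3&44,7,6&26,7,3
\end{array}
\]
\[
\begin{array}{c|cccccc}
 p=2 & L_2(49)&L_3(5)&U_3(5)&U_5(3)&\PSp_4(11)&\PSp_6(5)\\ \hline
 d,\alpha,a&24,4,6&24,4,6&20,4,5&60,5,12&60,6,7&62,6,10
\end{array}
\]

Let $p=2$. Substitution shows that \eqref{eq:test} holds for $S\notin\cE_2$, except possibly for $S=L_2(q)$ with $f$ odd and $q\geq11$. (This calculation is the origin of the list \eqref{eq:twelve}.) For these groups $d\geq5$, so $c\geq2$, and $P$ lies in a dihedral group. If $P$ is abelian, then $\nu(P)\leq3$ and there is a regular orbit. Otherwise a cyclic subgroup of index $2$ has a regular orbit, and $m_P(W)\geq|P|/2\geq|P/P'|$.

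Let $p$ be odd. If $S$ is $L_2(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, then $P$ is metacyclic and $\nu(P)\leq p+1$. Moreover, $P$ is cyclic unless $p\mid f$, and in that case $d>\alpha$ and $c\geq2$. For $p\geq5$ the group $P$ is cyclic when $S$ is one of
\[
 L_3(q)\ (q\leq4),\quad U_3(3),\quad U_4(3),\quad U_n(2)\ (n\leq7),\quad \Sp_6(2),\quad \PSp_6(3),\quad \Omega_7(3),\quad G_2(3).
\]
The same is true for $L_3(2)$ when $p=3$. For the remaining groups, substitution gives \eqref{eq:test}, except in the cases \eqref{eq:left} and the following three.

If $S=\Omega_8^+(2)$ and $p=5$, then $a=2$ and $\alpha\leq8$. Either $d>8$, or $W$ is the $8$-dimensional orthogonal module and $P$ contains no transvections. So $c\geq2$.

If $S=\Sp_8(2)$ and $p=3$, then $c\geq\lceil28/8\rceil=4$. Here $P\cong(C_3\wr C_3)\times C_3$, so $\nu(P)=67<3^4$.

Let $S=L_3(4)$ and $p=3$, so that $a=3$, $\alpha\leq3$ and $d\geq4$. If $P\leq L$, then $\nu(P)=4$ and $c\geq2$. Otherwise $P$ induces a diagonal automorphism. It centralizes $Z(L)$ but has no nontrivial fixed points on the $2$-part of the Schur multiplier. Hence $L=S$, $d\geq15$, and \eqref{eq:test} holds.
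\end{proof}

\begin{lemma}
Theorem~\ref{thm:qs} holds for $p=3$ and the groups \eqref{eq:left}.
\end{lemma}
\begin{proof}
First let $L=S\neq\Sp_6(2)$. For a long root involution $z$, the group $Q=\Op_2(\C_S(z))$ is extraspecial of order $2^{1+2m}$, with $m=n-2$ for $U_n(2)$ and $m=4$ otherwise. We have $\C_S(Q)=\langle z\rangle$, and $\C_{\Aut S}(Q)$ is a $2$-group \cite[Section~3.1]{GLS}. Put $W_-=[W,z]$, so that $\dim W_-\geq2^m$. We claim that $c\geq2^{m-1}$.

Let $x\in P$ have order $3$. Then $\C_S(x)$ has even order. For the unitary groups it involves $\operatorname{SU}_2(2)$ or $\operatorname{SL}_2(8)$, and for the other two groups see \cite{Atlas}. By the Borel--Tits theorem \cite[Theorem~3.1.3]{GLS}, $x$ normalizes a proper parabolic subgroup. We may take $z$ in the center of its unipotent radical, so that $z$, $z^x$ and $z^{x^2}$ commute. If $z^x=z$, the claim follows from Lemma~\ref{lem:extra}.

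Otherwise $y=z^x$ normalizes $Q$, and $h=[y,g]\neq1$ for some $g\in Q$. On $W_-$ the element $h$ is equal to $-1$ or is conjugate to $-h$, so it fixes at most half of $W_-$. It fixes the intersection of the $(-1)$-eigenspaces of $y$ and $y^g$. Hence $Y=\C_{W_-}(y)$ has dimension at least $\frac14\dim W_-$. Comparing the eigenvalues of $z,z^x,z^{x^2}$, we see that the sum $Y+Y^x+Y^{x^2}$ is direct. Thus $c(x)\geq2\dim Y\geq2^{m-1}$, as claimed.

For $U_6(2)$, $U_7(2)$, $\Omega_8^+(2)$, ${}^3D_4(2)$ we have $a=7,8,6,5$, respectively, so $c\geq a$. For $U_5(2)$ we have $c\geq4$ and $P\cong(C_3\wr C_3)\times C_3$, so $\nu(P)=67<3^c$.

It remains to treat $S=\Sp_6(2)$ and the double covers of $U_6(2)$ and $\Omega_8^+(2)$. For the latter two, \eqref{eq:test} holds if $d\geq56$. For $\Sp_6(2)$ we have $\nu(P)=\nu(C_3\wr C_3)=22$, and $c\geq3$ if $d\geq13$. By \cite{HM}, the modules that are left come from the root lattices $E_7$ and $E_8$ reduced modulo $3$, and $P$ acts as a subgroup of the Weyl group.

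The lattice $E_8$ is obtained from four orthogonal copies of $A_2$ by gluing along the tetracode \cite{CS}. A Sylow $3$-subgroup of its Weyl group is generated by the rotations of order $3$ of the four planes and an element that permutes the first three planes and centralizes the fourth. There is a lattice vector $v$ whose projections have norms $2,\frac23,\frac23,\frac23$. Two distinct vectors of norm $4$ are incongruent modulo $3E_8$, since their difference has norm at most $16$. So an element of the Sylow subgroup fixing $v$ modulo $3$ fixes $v$. It then preserves each plane and fixes a nonzero vector in it, and hence is trivial. Finally, $v$ is orthogonal to a root in the fourth plane. So $v$ lies in a copy of $E_7$, on which the subgroup of order $81$ centralizing that plane acts as a Sylow $3$-subgroup of the Weyl group. This settles both lattices.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:qs} holds if $S$ is sporadic, or if $S=A_n$ and $(n,p)\neq(6,3)$.
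\end{lemma}
\begin{proof}
Here $p$ is odd and $P\leq L$. Let $S$ be sporadic. By \cite[Theorem~3.1]{DPZ}, an element $x$ of odd prime order has $\alpha(x)\leq3$, except that $\alpha(x)\leq4$ for the class $3A$ of $Suz$. Moreover, $\alpha(x)=2$ if $S=M_{12}$, and also if $S\in\{J_2,Suz,Co_1\}$ and $x\notin3A$. With the minimal degrees in \cite{Jansen}, this gives \eqref{eq:test} unless $p=3$ and $L$ is $2.J_2$, $2.Suz$ or $2.Co_1$. In these cases $d\geq6,12,24$ and $a=3,7,9$, respectively.

A $3A$-element lies in the first factor of a subgroup $A_4\times A_5$, $A_4\times L_3(4)$ or $A_4\times G_2(4)$, respectively, and this factor lifts to $\operatorname{SL}_2(3)$. Lemma~\ref{lem:extra} with $Q=Q_8$ therefore gives $c\geq d/2$. This settles $J_2$ and $Co_1$. For $Suz$ we have $P=3^5{:}3^2\leq3^5{:}M_{11}$. An element of order $3$ in $M_{11}$ lies in a subgroup $A_4$, so it has a Jordan block of size $3$ on $3^5$. Hence at most $243+8\cdot81$ elements of $P$ have trivial cube, and $\nu(P)\leq445<3^6$.

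Let $S=A_n$. We may assume that $P$ is not cyclic, so $n\geq2p$, $n\geq7$ and $|Z(L)|\leq2$. Suppose that $L=2.A_n$, and let $x$ have order $p$. If the image of $x$ has cycles $(1,\dots,p)$ and $(1',\dots,p')$, put $y=(1,1')(2,2')$. If it is the single cycle $(1,\dots,p)$, put $y=(1,2)(3,4)$ for $p=3$ and $y=(1,3)(p+1,p+2)$ for $p\geq5$. In each case $[x,y]$ maps to a double transposition, so its square in $L$ is $-1$. Thus $\C_W(x)\cap\C_W(x^y)=0$ and $c\geq d/2$. For $n\geq9$ we have $d\geq n-2$ by \cite[Proposition~5.3.7]{KL}, so $c\geq\lfloor(n-1)/2\rfloor\geq a$. For $n=7,8$ we have $d\geq4$ and $a=2$.

Suppose that $L=A_n$. By \cite[Theorem~1.1]{FOS}, for $n\geq7$ and odd $p\leq n$ the group $A_n$ has a regular orbit on every nontrivial irreducible $\FF_pA_n$-module other than the fully deleted permutation module. So it suffices to treat that module. Its elements are functions $\{1,\dots,n\}\to\FF_p$ modulo constants, required to have sum zero if $p\mid n$. By Gluck's theorem \cite{Gluck}, the odd order group $P$ has a subset $\Delta$ with trivial stabilizer. If $p\nmid n$, let $\varphi$ be the indicator function of $\Delta$. If $p\mid n$, we may assume that $|\Delta|\not\equiv1\pmod p$, passing to the complement if necessary. We then obtain $\varphi$ from the indicator function by changing the value at one point of $\Delta$ to $1-|\Delta|$. In both cases $\varphi$ has support $\Delta$ and does not take all $p$ values equally often. So if $g\in P$ and $\varphi^g-\varphi$ is constant, then the constant is $0$ and $g=1$.
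\end{proof}

By the classification, the following lemma completes the proof of Theorem~\ref{thm:qs}. It includes $A_6=L_2(9)$ for $p=3$, while ${}^2G_2(3)'=L_2(8)$ was treated in Lemma~\ref{lem:cross}.

\begin{lemma}
Let $q=p^f$ be odd. Theorem~\ref{thm:qs} holds if $S$ is $L_2(q)$, $U_3(q)$, ${}^2G_2(q)$, ${}^3D_4(q)$, ${}^2E_6(q)$ or $E_8(q)$.
\end{lemma}
\begin{proof}
Here $L$ is a quotient of the simply connected group. By Steinberg's theorem, $W\otimes\overline\FF_p$ is a tensor product of $k\geq1$ distinct Frobenius twists of nontrivial restricted modules; see \cite[Section~5.4]{KL}. Write $P=P_0\Phi$, where $P_0$ is the positive unipotent subgroup of $L$ and $\Phi$ is a cyclic group of field automorphisms normalizing the negative unipotent subgroup $P_0^-$.

\emph{Rank one.} Each Sylow $p$-subgroup of $L$ fixes a unique line of any nontrivial irreducible module, and different Sylow subgroups fix different lines. The group $P_0$ permutes regularly those lines in $W$ other than its own. So we may assume that $\Phi\neq1$. Then $\Phi$ permutes the $k$ factors semiregularly, and $k\geq3$. The lines are spanned by pure tensors whose factors are pairwise independent in each position. Hence any four of the lines are linearly independent. Let $v$ span $\C_W(P_0^-)$, and choose $u\in P_0$ with $\C_\Phi(u)=1$. An element of $P$ fixing $v+v^u$ permutes the lines spanned by $v$ and $v^u$. As its order is odd, it fixes both, so it lies in $\C_\Phi(u)=1$.

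\emph{Large modules.} Let $S$ be ${}^3D_4(q)$, ${}^2E_6(q)$ or $E_8(q)$. Then $|P|\leq q^{13},q^{37},q^{121}$ and $\alpha\leq7,9,11$, respectively. By Lemma~\ref{lem:count} it suffices that $|W|\geq|P|^\alpha$, and hence that
\begin{equation}\label{eq:large}
 \log_q|W|\geq91,\ 333,\ 1331,\quad\text{respectively}.
\end{equation}
Put $e=1$ if all $k$ highest weights are invariant under the graph symmetry defining $S$. Otherwise let $e$ be the order of that symmetry. A Frobenius twist that preserves $W$ must permute the $k$ positions, so $|\FF|\geq q^{e/k}$. By \cite{Luebeck}, the nontrivial restricted modules in odd characteristic are the following.
\begin{itemize}
\item For $D_4$: the modules of dimension $8$, the adjoint module of dimension $28$, other noninvariant modules of dimension at least $35$, and other invariant modules of dimension at least $195$.
\item For $E_6$: the modules of dimension $27$, the adjoint module, other noninvariant modules of dimension at least $324$, and other invariant modules of dimension at least $572$.
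\item For $E_8$: the adjoint module of dimension $248$, and modules of dimension at least $3875$.
\end{itemize}
Thus \eqref{eq:large} holds unless $k=1$ and $W$ is adjoint or has dimension $8$ or $27$. In these cases we may assume that $W$ is restricted. Moreover $\Phi=1$, except that $\Phi$ is generated by triality for the adjoint module of ${}^3D_4(3^f)$. We number the simple roots as in Bourbaki.

\emph{Adjoint modules.} Let $v=\sum_ic_ie_{-\alpha_i}$ be rational with all $c_i\neq0$. For ${}^3D_4(q)$ choose $c_1,c_3,c_4$ to be the conjugates of an element of $\FF_{q^3}\setminus\FF_q$, so that triality moves $v$. The Bruhat decomposition shows that the negative Borel subalgebra is the only one containing $v$. It also contains the center of the Lie algebra. Hence $\C_P(v)$ normalizes it, and $\C_P(v)=\C_\Phi(v)=1$.

\emph{Dimension $8$.} Let $v_0$ be a lowest weight vector, of weight $\mu$, with $v_0e_{\alpha_1}\neq0$. Put $\beta=\alpha_1+\alpha_2+\alpha_3+\alpha_4$ and $\theta=\beta+\alpha_2$. Let $v=v_0+\lambda v_0e_\beta$ with $\lambda\in\FF_{q^3}\setminus\FF_q$. Write $u\in\C_P(v)$ as a product of elements of the six root subgroups of ${}^3D_4(q)$. The components of $v^u$ of weights $\mu+\alpha_1$, $\mu+\alpha_1+\alpha_2$ and $\mu+\alpha_1+\alpha_2+\alpha_3$ show successively that the three short root factors are trivial. So $u=x_{\alpha_2}(t_1)x_\beta(t_2)x_\theta(t_3)$ with $t_i\in\FF_q$. The component of weight $\mu+\beta$ gives $t_2=0$, and that of weight $\mu+\theta$ gives $t_3\pm\lambda t_1=0$. Hence $u=1$.

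\emph{Dimension $27$.} We may take $\FF=\FF_{q^2}$. Let $v_0$ be a lowest weight vector, of weight $\mu$, with $v_0e_{\alpha_1}\neq0$. Let $W_{ij}$ be the sum of the spaces of weight $\mu+\gamma$, where $\gamma$ has coefficients $i,j$ at $\alpha_1,\alpha_6$. Then $W_{10}$, $W_{11}$, $W_{21}$ are the $8$-dimensional modules, belonging to the nodes $\alpha_3$, $\alpha_2$, $\alpha_5$, for the subgroup $D$ of type ${}^2D_4(q)$ on $\alpha_2,\dots,\alpha_5$. Write $P=P_DR$, where $P_D=P\cap D$ and $R=q^{8+16}$ is the unipotent radical. The map $r\mapsto(v_0^r)_{11}$ identifies $Z(R)$ with a $D$-invariant $\FF_q$-form $Y$ of $W_{11}$.

Let $y\in Y$ be a lowest weight vector for $D$. Its stabilizer in $P_D$ is a Sylow $p$-subgroup $P_1$ of the subgroup $\operatorname{SU}_4(q)$ on $\alpha_3,\alpha_4,\alpha_5$. For this subgroup $W_{21}$ is the sum of the natural module and its dual, which is a Galois twist of the natural module. Two vectors of the natural module that generate a maximal isotropic flag opposite to the one fixed by $P_1$ have trivial common stabilizer in $P_1$. So there is $z\in W_{21}$ with $\C_{P_1}(z)=1$. Put $v=v_0+\lambda y+z$, where $\lambda\in\FF_{q^2}\setminus\FF_q$.

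Suppose that $gr$ fixes $v$, with $g\in P_D$ and $r\in R$. The $W_{10}$-component shows that the coordinates of $r$ at the roots with coefficients $(1,0)$ vanish. Those at the roots with coefficients $(0,1)$ are their Galois conjugates up to sign, so $r\in Z(R)$. The $W_{11}$-component now gives $\lambda(y-y^g)=(v_0^r)_{11}\in Y\cap\lambda Y=0$. Hence $r=1$ and $g\in\C_{P_1}(z)=1$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For Mersenne primes take $k_r=r$ if $|V|$ is even, and $k_r=\infty$ otherwise. Let $U_0\leq U$ be minimal with $U_0K=U$. Then $U_0\cap K\leq\Phi(U_0)$, so $U_0$ is nilpotent, and $U_0^\circ\leq K$. It therefore suffices to prove that every nilpotent subgroup $U\leq G$ is good on $V$.

Put $N=\Fp(G)$ and $X=UN$. The Fitting subgroup of the image of $N$ on $V_p$ is the image of $\F(G)$, which is a $p'$-group by hypothesis. Lemma~\ref{lem:section} gives a completely reducible $X$-section $W_p$ of $V_p$ with $\C_N(W_p)=\C_N(V_p)$. The kernel of $X$ on $W=\bigoplus_pW_p$ meets $N$ trivially, so it centralizes $N$. Since $\C_G(N)\leq N$, this kernel is trivial. Also $m_U(V)\geq m_U(W)$. By Lemma~\ref{lem:product}, it remains to show that every $H\leq U$ is good on each $W_p$.

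Use bars for images on $W_p$, and write $\overline H=P\times R$, where $P$ is a $p$-group and $R$ is a $p'$-group. The centralizer of $\overline N$ in $\Op_p(\overline U)$ is a normal $p$-subgroup of $\overline X$, so it is trivial. Hence $P$ is good on $W_p$ by Proposition~\ref{prop:p}.

Put $Y=\C_{W_p}(P)$ and $R_0=\C_R(Y)$. The $P$-invariant space $[W_p,R_0]$ meets $Y$ trivially, so it is zero. Thus $R$ is faithful on $Y$, and Proposition~\ref{prop:coprime} gives $y\in Y$ with $|\C_R(y)|\leq|R^\circ|$. Write $W_p=Y\oplus Y_1$ as an $R$-module. Adding an element of $Y$ to a vector does not change its stabilizer in $P$. So there is $u\in Y_1$ with $|\C_P(u)|\leq|P^\circ|$. Finally,
\[
 \C_{\overline H}(y+u)=\C_P(y+u)\times\C_R(y+u)\leq\C_P(u)\times\C_R(y),
\]
and the last group has order at most $|\overline H^\circ|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Part (a) is Theorem~\ref{thm:main} with $U$ a Sylow $p$-subgroup and $K=1$.

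For (b), first consider a classical group on its natural module $V$. In $\operatorname{SL}_n(q)$ with $n\geq3$, the transvections with a given center form, together with the identity, an abelian group of order $q^{n-1}$. Its orbits have size at most $q$. In the other cases let $Y$ be a maximal totally singular subspace, of dimension $m$, and let $A$ be the abelian $p$-group of isometries that centralize $Y^\perp$ and $V/Y$. The orbit of $v$ lies in $v+Y$, and all its vectors have the same value under the form. So in the symplectic, unitary and orthogonal cases, respectively,
\[
 |A|=q^{m(m+1)/2},\ q^{m^2},\ q^{m(m-1)/2}
 \qquad\text{and}\qquad
 m_A(V)\leq q^m,\ q^{2m-1},\ q^{m-1}.
\]
For the groups in $\cE_p$ we have $m\geq2$, $m\geq2$ and $m\geq3$, respectively. Hence $m_A(V)<|A|$.

The Sylow $p$-subgroups of $E_6(q)$ and $E_7(q)$ have orders $q^{36}$ and $q^{63}$, which exceed the orders $q^{27}$ and $q^{56}$ of the minimal modules. For $G_2$ and $F_4$, a maximal unipotent subgroup $\mathbf U$ of the algebraic group has dimension $6$ and $24$, respectively. The minimal modules have dimension $7$ and $26$, the latter dropping to $25$ if $p=3$. The group $\mathbf U$ preserves a nonzero linear form, a quadratic form and, in dimension $26$, a cubic form, and these are algebraically independent. So all $\mathbf U$-orbits have dimension less than $\dim\mathbf U$. The stabilizer of a rational vector thus has positive dimension, and its identity component has at least $q$ rational points.
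\end{proof}

\begin{remark}\label{rem:class}
The group $D_8$ has class $2$ and no regular orbit on $\FF_3^2$. For a Mersenne prime $r$, the group $C_r\wr C_r$ has class $r$ and acts irreducibly on $\FF_{r+1}^{\,r}$, which has fewer than $r^{r+1}$ elements. So neither restriction on the class in Theorem~\ref{thm:main} can be weakened.
\end{remark}

\begin{remark}\label{rem:two}
The classical examples above use abelian subgroups and are also valid for $p=2$. They therefore violate \eqref{eq:ab} itself in every characteristic. Alternating and sporadic components cause further failures in characteristic $2$.

For even $n\geq6$, let $V$ be the fully deleted permutation module of $S_n$ over $\FF_2$, and let $A$ be generated by $n/2$ disjoint transpositions. Then $m_A(V)\leq|[V,A]|=2^{n/2-1}<|A|$.

For $M_{24}$, let $V$ be the $11$-dimensional even cocode module, whose nonzero vectors are the duads and the sextets. The sextet group $2^6{:}3.S_6$ has orbits of sizes $36$ and $240$ on the duads, and of sizes $1$, $90$, $240$ and $1440$ on the sextets \cite{CS}. None of these is divisible by $64$, so its abelian normal subgroup $2^6$ has no regular orbit.
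\end{remark}

\end{document}
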